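\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\newtheorem{rem}[defn]{Remark}

\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cb}[2]{\binom{#1}{#2}_{\!c}}

\title{On the Fisher type bounds for relative $t$-designs\\ in polynomial association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bannai, Bannai, Suda, and Tanaka evaluated the Fisher type bounds for relative $2e$-designs under thinness assumptions on the Terwilliger algebra.
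They also characterized the Hamming schemes among the formally self-dual polynomial schemes with at least six classes.
We remove the thinness assumptions for all schemes that are both $P$- and $Q$-polynomial, and for $2e\leq d$ we determine exactly the sets of $p$ shells on which the bound equals $m_e+\dots+m_{e-p+1}$ in every such scheme with $d$ classes.
For an arbitrary $Q$-polynomial scheme, we prove this formula for $p\geq e$ separated shells.
Finally, we show that a $P$-polynomial scheme is a Hamming scheme as soon as, for a single $t$ with $1\leq t\leq d-1$, the space of test functions for relative $t$-designs contains $t+1$ eigenspaces.
This needs neither self-duality, nor the $Q$-polynomial property, nor a lower bound on $d$.

\bigskip\noindent \textbf{Keywords:} Relative $t$-design; Fisher type inequality; Terwilliger algebra; Hamming scheme
\end{abstract}

\section{Introduction}

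A design is a small weighted set on which all functions of low degree have the correct average.
Its size is typically bounded below by the dimension of the space of functions of half that degree, and such a bound is useful once the dimension is known.
For \emph{relative $t$-designs}, the analogues of Euclidean designs in association schemes, the functions are restricted to a union of shells around a base vertex, and finding the dimension is a problem in its own right.
These designs go back to Delsarte \cite{Del} and to Delsarte and Seidel \cite{DS}.
We work in the setting of Bannai, Bannai, Suda, and Tanaka \cite{BBST}.

Background on association schemes and distance-regular graphs can be found in \cite{BI,BCN,DKT}.
Let $\mathfrak{X}=(X,\{R_r\}_{r=0}^d)$ be a symmetric association scheme with a base vertex $u_0$.
Its \emph{shells} are the sets $X_r=\{x\,|\,(u_0,x)\in R_r\}$, and $k_r=|X_r|$.
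We identify functions on $X$ with vectors in $\mathbb{C}^X$, and write $[a,b]$ for an interval of integers.
Given a nonempty set $I=\{r_1<\dots<r_p\}\subseteq[0,d]$, put $S=X_{r_1}\cup\dots\cup X_{r_p}$.
If $U(X)$ is a space of functions, then $U(S)$ denotes the space of their restrictions to $S$.

Suppose first that $\mathfrak{X}$ is $P$-polynomial, with distance $\partial$ and intersection numbers $a_i,b_i,c_i$.
Write $z\preceq x$ if $\partial(u_0,z)+\partial(z,x)=\partial(u_0,x)$, and let $f_z$ be the characteristic function of $\{x\,|\,z\preceq x\}$.
The $f_z$ form a basis of $\mathbb{C}^X$.
We set
\[
	\Hom_{\leq t}(X)=\operatorname{span}\{f_z\,|\,\partial(u_0,z)\leq t\}.
\]
For any scheme, let $L_j(X)$ be the column space of the primitive idempotent $E_j$, and let $m_j=\dim L_j(X)$.
We call the $L_j(X)$ the \emph{eigenspaces}.
If $E_0,\dots,E_d$ is a $Q$-polynomial ordering, we set
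\[
	L_{\leq t}(X)=L_0(X)+L_1(X)+\dots+L_t(X).
\]
By convention, $k_j=m_j=0$ for $j<0$.

\begin{defn}
Let $Y\subseteq X$ and $w:Y\to(0,\infty)$, and let $I=\{r\,|\,Y\cap X_r\neq\emptyset\}$.
The pair $(Y,w)$ is a \emph{relative $t$-design} in the $P$-polynomial (resp.~$Q$-polynomial) sense if
\[
	\sum_{y\in Y}w(y)f(y)=\sum_{r\in I}\frac{w(Y\cap X_r)}{k_r}\sum_{x\in X_r}f(x)
\]
for all $f$ in $\Hom_{\leq t}(X)$ (resp.~$L_{\leq t}(X)$).
\end{defn}

\begin{thm}[\cite{BB,DS,BBST}]\label{Fisher}
A relative $2e$-design in the $Q$-polynomial sense satisfies $|Y|\geq\dim L_{\leq e}(S)$.
In a Hamming scheme or a dual polar scheme, a relative $2e$-design in the $P$-polynomial sense satisfies $|Y|\geq\dim\Hom_{\leq e}(S)$.
\end{thm}

\noindent
The expected values of these dimensions are
\begin{align}
	\dim\Hom_{\leq e}(S)&=k_e+k_{e-1}+\dots+k_{e-p+1},\label{P}\\
	\dim L_{\leq e}(S)&=m_e+m_{e-1}+\dots+m_{e-p+1}.\label{Q}
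\end{align}
Xiang \cite{Xiang} proved them for $H(d,2)$ with $I\subseteq[e,d-e]$.
In \cite[Remark 1.4]{BBB}, \eqref{Q} is conjectured for all $Q$-polynomial schemes, up to unspecified trivial exceptions.
The most general results we know of are \cite[Theorems 2.3 and 2.7]{BBST}; see \cite[Section 3]{BBTZ} for a later account of the subject.
These theorems require the irreducible modules of the Terwilliger algebra with (dual) endpoint at most $e$ to be (dual) thin, along with conditions on their supports and, for \eqref{P}, the nonsingularity of a matrix.
Thinness fails in general for the Doob schemes and for the schemes of bilinear, alternating, Hermitian, and quadratic forms; cf.~\cite[Section 6]{TerIII}.

For the Hamming schemes, $\Hom_{\leq t}(X)=L_{\leq t}(X)$ for all $t$ \cite[Proposition 1.5]{BBST}, so the two notions of design agree.
The following partial converse is known.

\begin{thm}[{\cite[Theorem 3.2]{BBST}}]\label{old}
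A formally self-dual $P$- and $Q$-polynomial scheme with $d\geq 6$ and $\Hom_{\leq 1}(X)=L_{\leq 1}(X)$ is a Hamming scheme.
\end{thm}

In Section \ref{sec:Fisher}, we compute $\dim\Hom_{\leq e}(S)$ and $\dim L_{\leq e}(S)$ for all $P$- and $Q$-polynomial schemes, thin or not (Theorem \ref{thmP} and Proposition \ref{exactQ}).
For $2e\leq d$, we deduce that \eqref{Q} holds in every such scheme with $d$ classes \emph{if and only if}
\begin{equation}\label{cond}
	\big|I\cap[s+h,\,d-s+h]\big|\geq\min\{p,\,e-s+1\}\qquad(0\leq h\leq s\leq e)
\end{equation}
(Theorem \ref{thmQ}).
This includes all $I\subseteq[2e,d-e]$.
The main tool is Nomura's refinement \cite{Nom} of the split decomposition of a tridiagonal pair.
For schemes that are only $Q$-polynomial, we prove \eqref{Q} for $p\geq e$ separated shells (Theorem \ref{thmGen}), and show that $p\geq e$ cannot be weakened there.
We do not describe all the exceptions to \eqref{Q} in that generality.

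In Section \ref{sec:Hamming}, we extend Theorem \ref{old} to all $P$-polynomial schemes, all $d\geq2$, and all $t$ with $1\leq t\leq d-1$, and we replace the equality by an inclusion (Theorem \ref{thmH}).
The proof uses the M\"obius function of the order $\preceq$ in place of the classification of parameters used in \cite{BBST}.
Appendix \ref{sec:det} verifies the nonsingularity condition for the classical families.

\section{Evaluation of the Fisher type lower bounds}\label{sec:Fisher}

Let $A_0,\dots,A_d$ be the adjacency matrices, and let $E_r^*$ be the projection onto the functions supported on $X_r$.
The \emph{Terwilliger algebra} $T$ is generated by the $A_i$ and the $E_r^*$ \cite{TerI}.
We fix a set $\mathcal{W}$ of irreducible $T$-modules with $\mathbb{C}^X=\bigoplus_{W\in\mathcal{W}}W$.
It can be chosen to contain any prescribed irreducible submodule.
In the $P$-polynomial case we write $A=A_1$.
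In the $Q$-polynomial case we write $|X|E_1=\sum_r\theta_r^*A_r$ and $A^*=\sum_r\theta_r^*E_r^*$; the $\theta_r^*$ are distinct.
We have $E_i^*AE_j^*=0$ and $E_iA^*E_j=0$ for $|i-j|>1$.
Throughout, $0\leq e\leq d$.

We need the following facts about a single module.

\begin{lem}[\cite{TerI,ITT,Cau}]\label{facts}
Suppose that $\mathfrak{X}$ is $P$- and $Q$-polynomial, and let $W$ be an irreducible $T$-module.
Then there are integers $\rho,\rho^*,\delta$ such that
\[
	\{i\,|\,E_i^*W\neq0\}=[\rho,\rho+\delta],\qquad\{i\,|\,E_iW\neq0\}=[\rho^*,\rho^*+\delta],
\]
and the following hold.
\begin{enumerate}
\item $2\rho+\delta\geq d$ and $2\rho^*+\delta\geq d$.
\item Let $(W_i)_{i=0}^\delta$ be one of the sequences $(E^*_{\rho+i}W)_i$ and $(E_{\rho^*+i}W)_i$, and let $(W_i')_{i=0}^\delta$ be the other.
For $0\leq i\leq\delta+1$, the subspace $W_0'+\dots+W_{i-1}'$ is a complement in $W$ of $W_i+\dots+W_\delta$, and also of $W_0+\dots+W_{\delta-i}$.
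\end{enumerate}
\end{lem}

\noindent
Part (i) is \cite[Lemmas 5.1 and 7.1]{Cau}.
Part (ii) is the split decomposition \cite[Theorem 4.6]{ITT}, applied to both standard orderings.
The next lemma replaces thinness.
It is a reformulation of a result of Nomura \cite[Theorem 4.8]{Nom} (see also \cite{BC}), and we include a proof of the form that we use.

\begin{lem}\label{strings}
In Lemma \ref{facts}\,(ii), let $B$ be the one of $A,A^*$ whose eigenspaces on $W$ are the $W_i$.
Put $F_j=W_0'+\dots+W_j'$, where $W_j'=0$ for $j\notin[0,\delta]$.
For $0\leq i\leq\delta/2$ there is a set
\[
	\mathcal{B}_i\subseteq F_i\cap(W_i+\dots+W_{\delta-i}),\qquad|\mathcal{B}_i|=\dim W_i'-\dim W_{i-1}',
\]
such that, for every $j$, the vectors
\[
	B^nv\qquad(0\leq i\leq\delta/2,\ v\in\mathcal{B}_i,\ 0\leq n\leq\min\{j-i,\delta-2i\})
\]
form a basis of $F_j$.
Each $v\in\mathcal{B}_i$ has a nonzero component in each of $W_i,\dots,W_{\delta-i}$.
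\end{lem}

\begin{proof}
Since $BF_j\subseteq F_{j+1}$, the map $B$ induces maps $\bar B:G_j\to G_{j+1}$, where $G_j=F_j/F_{j-1}$.
By Lemma \ref{facts}\,(ii), the space $U_j=F_j\cap(W_j+\dots+W_\delta)$ maps bijectively onto $G_j$, and $\dim G_j=\dim W_j=\dim W_{\delta-j}$.

Let $\eta_j$ be the eigenvalue of $B$ on $W_j$.
For $v\in U_i$ and $i+n\leq\delta+1$, the vector $(B-\eta_i)\cdots(B-\eta_{i+n-1})v$ lies in $U_{i+n}$ and represents $\bar B^n\bar v$.
Therefore
\begin{equation}\label{kernel}
	\bar B^n\bar v=0\iff v\in W_i+\dots+W_{i+n-1}.
\end{equation}
Let $i\leq\delta/2$.
As $F_i$ meets $W_0+\dots+W_{\delta-i-1}$ trivially, \eqref{kernel} shows that $\bar B^{\delta-2i}:G_i\to G_{\delta-i}$ is injective, hence bijective.
Applying this to $i-1$, we get $G_i=K_i\oplus\bar BG_{i-1}$, where $K_i$ is the kernel of $\bar B^{\delta-2i+1}$ on $G_i$.
It follows that $\bigoplus_jG_j$ is the direct sum of the spaces $\bar B^nK_i\cong K_i$ with $0\leq n\leq\delta-2i$.

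Lift a basis of $K_i$ to a subset $\mathcal{B}_i$ of $U_i$.
Then $\mathcal{B}_i\subseteq W_i+\dots+W_{\delta-i}$ by \eqref{kernel}, and the stated vectors form a basis of $F_j$.
The last assertion holds because $v,Bv,\dots,B^{\delta-2i}v$ are linearly independent.
\end{proof}

We treat the $P$-polynomial case first.
Put $\gamma_n=1/(c_1c_2\cdots c_n)$ for $0\leq n\leq d$, and $\gamma_n=0$ for $n<0$.
For $0\leq a\leq e$ and $a\leq b\leq d$, define the matrix
\[
	H_{a,b}=(\gamma_{r-j})_{r\in I\cap[a,b],\ j\in[a,e]}.
\]
Let $N_{i,j}$ be the rank of the incidence matrix of $\preceq$ between $X_i$ and $X_j$ ($0\leq i\leq j\leq d$), and let $N_{-1,j}=N_{i,d+1}=0$.
Put
\[
	\nu_{a,b}=N_{a,b}-N_{a-1,b}-N_{a,b+1}+N_{a-1,b+1}.
\]

\begin{thm}\label{thmP}
Suppose that $\mathfrak{X}$ is $P$-polynomial.
Then
\begin{equation}\label{exactP}
	\dim\Hom_{\leq e}(S)=\sum_{a=0}^e\sum_{b=a}^d\nu_{a,b}\rank H_{a,b}.
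\end{equation}
If moreover $\mathfrak{X}$ is $Q$-polynomial and $2e\leq d$, then the following hold.
\begin{enumerate}
\item If $\rank H_{a,d-a}=\min\{p,e-a+1\}$ for all $a\in[0,e]$, then \eqref{P} holds.
\item If $r_p\leq d-e$, then $\dim\Hom_{\leq e}(S)=\sum_{a=0}^e(k_a-k_{a-1})\rank H_{a,d}$.
\item If $p-1\leq e\leq r_1$, $r_p\leq d-e$, and the $p\times p$ matrix $H_{e-p+1,d}$ is nonsingular, then \eqref{P} holds.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R=\sum_iE_{i+1}^*AE_i^*$.
Two vertices at distance $n$ are joined by $c_1\cdots c_n$ geodesics, so the incidence matrix between $X_j$ and $X_{j+n}$ is $\gamma_nR^nE_j^*$.
Hence, with $Z=\sum_n\gamma_nR^n$,
\[
	\Hom_{\leq e}(X)=Z(E_0^*+\dots+E_e^*)\mathbb{C}^X.
\]
The nilpotent map $R$ is homogeneous of degree one, so it has a homogeneous Jordan basis.
This basis is a union of chains $v_a,v_{a+1},\dots,v_b$ with $v_j\in E_j^*\mathbb{C}^X$, $Rv_j=v_{j+1}$ for $j<b$, and $Rv_b=0$.
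Exactly $N_{i,j}$ chains satisfy $a\leq i$ and $j\leq b$.
Thus $\nu_{a,b}$ is the number of chains with ends $a$ and $b$.

The span of a chain is invariant under $Z$ and all $E_r^*$, and the restriction of $Zv_j$ to $S$ is $\sum_{r\in I\cap[a,b]}\gamma_{r-j}v_r$.
So a chain with $a\leq e$ contributes $\rank H_{a,b}$ to the dimension, and the other chains contribute nothing.
This proves \eqref{exactP}.

Now let $\mathfrak{X}$ be $Q$-polynomial as well, and apply Lemma \ref{strings} with $B=A$ to each $W\in\mathcal{W}$.
For $v\in\mathcal{B}_i$, the vectors $E^*_{\rho+i+n}A^nv=R^nE^*_{\rho+i}v$ $(0\leq n\leq\delta-2i)$ form a chain with ends $a=\rho+i$ and $b=\rho+\delta-i$.
These chains make up a Jordan basis, and $a+b=2\rho+\delta\geq d$.
In particular, a chain with $a\leq e$ has $b\geq d-a\geq d-e\geq e$.
Consequently $\sum_b\nu_{a,b}=k_a-k_{a-1}$ for $a\leq e$, and (ii) follows.
For such a chain we also have
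\[
	\rank H_{a,d-a}\leq\rank H_{a,b}\leq\min\{p,e-a+1\}.
\]
Since $\sum_{a=0}^e(k_a-k_{a-1})\min\{p,e-a+1\}=k_e+\dots+k_{e-p+1}$, we obtain (i).
In (iii), $H_{a,d-a}$ either contains all the columns of $H_{e-p+1,d}$ or consists of some of them, so (i) applies.
\end{proof}

\begin{rem}
Up to scaling the rows, $H_{e-p+1,d}$ is the matrix in \cite[Theorem 2.3]{BBST}.
That theorem is contained in \eqref{exactP}, because its hypotheses force $b\geq r_p$ for all chains with $a\leq e$.
The nonsingularity cannot be omitted.
Indeed, for $e=1$, $p=2$, and $I\subseteq[1,d-1]$, part (ii) gives the dimension $k_1$ instead of $k_1+1$ whenever $c_{r_1}=c_{r_2}$, as happens for the Odd graphs.
For the families in Appendix \ref{sec:det}, the condition is automatic.
\end{rem}

We turn to the $Q$-polynomial case.
For $W\in\mathcal{W}$, we use $\rho,\rho^*,\delta$ as in Lemma \ref{facts}, and put $\kappa_i(W)=\dim E_{\rho^*+i}W-\dim E_{\rho^*+i-1}W$, where $E_{-1}=0$.

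\begin{prop}\label{exactQ}
Suppose that $\mathfrak{X}$ is $P$- and $Q$-polynomial.
Then
\[
	\dim L_{\leq e}(S)=\sum_{W\in\mathcal{W}}\ \sum_{\substack{0\leq i\leq\delta/2\\ \rho^*+i\leq e}}\kappa_i(W)\min\big\{e-\rho^*-i+1,\ |I\cap[\rho+i,\rho+\delta-i]|\big\}.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{strings} with $B=A^*$ to each $W\in\mathcal{W}$.
Call $v\in\mathcal{B}_i$ a \emph{generator} of \emph{type}
\[
	(s,a,b)=(\rho^*+i,\ \rho+i,\ \rho+\delta-i).
\]
The vectors $E_r^*v$ with $r\in[a,b]$, taken over all generators, form a basis of $\mathbb{C}^X$.
The vectors $A^{*n}v$ with $0\leq n\leq\min\{e-s,b-a\}$ form a basis of $L_{\leq e}(X)$.
The restriction of $A^{*n}v$ to $S$ is $\sum_{r\in I\cap[a,b]}\theta_r^{*n}E_r^*v$.
The coefficients form a Vandermonde matrix, so a generator with $s\leq e$ contributes $\min\{e-s+1,|I\cap[a,b]|\}$ to the dimension.
\end{proof}

\begin{thm}\label{thmQ}
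Let $2e\leq d$.
If $I$ satisfies \eqref{cond}, then \eqref{Q} holds for every $P$- and $Q$-polynomial scheme with $d$ classes and every base vertex.
If $I$ violates \eqref{cond}, then there is a Hamming or Doob scheme with $d$ classes in which $\dim L_{\leq e}(S)<m_e+\dots+m_{e-p+1}$.
\end{thm}

\begin{proof}
We keep the notation of the last proof.
By Lemma \ref{facts}\,(i), every type satisfies
\begin{equation}\label{types}
	a+b\geq d,\qquad b-a\geq d-2s.
\end{equation}
By Lemma \ref{strings}, $m_j$ is the number of generators with $s\leq j\leq s+b-a$.
If $s\leq e$, then $s+b-a\geq d-s\geq e$.
Hence
\[
	m_e+\dots+m_{e-p+1}=\sum\min\{p,e-s+1\},
\]
the sum being over the generators with $s\leq e$.
Compare this termwise with Proposition \ref{exactQ}.
We find that $\dim L_{\leq e}(S)\leq m_e+\dots+m_{e-p+1}$, with equality exactly when
\begin{equation}\label{crit}
	|I\cap[a,b]|\geq\min\{p,e-s+1\}\quad\text{for all types }(s,a,b)\text{ that occur with }s\leq e.
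\end{equation}

Given a type, let $h=\max\{0,a-s\}$.
From $b\leq d$ and \eqref{types} we get $a\leq2s$, so $h\leq s$.
Moreover $b\geq d-s+h$: use the first inequality of \eqref{types} if $a\leq s$, and the second if $a>s$.
Thus $[a,b]\supseteq[s+h,d-s+h]$, and \eqref{cond} implies \eqref{crit}.

For the converse, it suffices to realize the type $(s,s+h,d-s+h)$ for any given $0\leq h\leq s\leq e$.
The modules we use are known (cf.~\cite{Tan}), but are easy to construct directly.
The Shrikhande graph and $H(2,4)$ are strongly regular with parameters $(16,6,2,2)$.
In both, $A^2=4+2J$, where $J$ is the all-ones matrix, and the eigenvalue $2$ has multiplicity $6$.

In the Shrikhande graph, $X_1$ induces a hexagon.
Let $v$ take the values $\pm1$ alternately on this hexagon, and vanish elsewhere.
Then $E_1^*Av=-2v$ and $\|Av\|^2=4\|v\|^2$, so $Av=-2v$.
Thus $v$ is orthogonal to $L_1(X)$, and the restriction map from $L_1(X)$ to the $6$-dimensional space $\mathbb{C}^{X_1}$ is not bijective.
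Let $\sigma\neq0$ lie in its kernel.
Since $2\sigma(u_0)=(A\sigma)(u_0)=0$, the $2$-eigenvector $\sigma$ is supported on $X_2$.
In $H(2,4)$ with $u_0=(0,0)$, the function $\tau(x_1,x_2)=\delta_{x_1,0}-\delta_{x_2,0}$ is a $2$-eigenvector supported on $X_1$.

Take the Cartesian product of $h$ Shrikhande graphs, $s-h$ copies of $H(2,4)$, and $H(d-2s,4)$.
This is a Hamming or Doob graph of diameter $d$, with eigenvalues $3d-4j$.
Let $W^0$ be the space of functions on the last factor that are constant on its shells, that is, its primary module.
Put $W=\sigma^{\otimes h}\otimes\tau^{\otimes(s-h)}\otimes W^0$.
On $W$, the matrices $A$ and $E_r^*$ act as $2s+A$ and $E_{r-s-h}^*$ act on $W^0$.
So $W$ is an irreducible $T$-module with $\rho=s+h$, $\rho^*=s$, and $\delta=d-2s$.
Choosing $\mathcal{W}$ to contain $W$, we obtain the required type.
\end{proof}

\begin{ex}
Condition \eqref{cond} holds whenever $I\subseteq[2e,d-e]$, and for $p=1$ it is equivalent to this inclusion.
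By Theorem \ref{Fisher}, a relative $2e$-design (in the $Q$-polynomial sense) on $p$ such shells satisfies
\[
	|Y|\geq m_e+m_{e-1}+\dots+m_{e-p+1}
\]
in every $P$- and $Q$-polynomial scheme.
In particular, this holds in the Doob schemes, the forms schemes, and the twisted Grassmann schemes.
\end{ex}

Without the $P$-polynomial property, Lemma \ref{strings} is not available.
Positivity still gives the following result, with no assumption on the $T$-modules.

\begin{thm}\label{thmGen}
Suppose that $\mathfrak{X}$ is $Q$-polynomial, and number the relations so that $\theta_0^*>\theta_1^*>\dots>\theta_d^*$.
If $p\geq e$, $2\leq r_1$, $r_p\leq d-1$, and $r_{i+1}\geq r_i+2$ for all $i$, then \eqref{Q} holds.
\end{thm}

\begin{proof}
For $g\in L_j(X)$, the average of $g$ over $X_r$ is $(A_rg)(u_0)/k_r$, which is a polynomial of degree at most $j$ in $\theta_r^*$.
Let $f\in L_{\leq e}(X)$.
Then $|f|^2\in L_{\leq2e}(X)$, so there is a real polynomial $\pi$ of degree at most $2e$ with
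\[
	\pi(\theta_r^*)=\|E_r^*f\|^2/k_r\geq0\qquad(0\leq r\leq d).
\]
Suppose that $f$ vanishes at $u_0$ and on $S'=X_{r_1}\cup\dots\cup X_{r_e}$.
Consider the $2e+2$ indices
\[
	0<r_1-1<r_1<r_2-1<r_2<\dots<r_e-1<r_e<r_e+1
\]
(the indices $0,1$ if $e=0$).
The divided difference of $\pi$ at the corresponding points $\theta_r^*$ is zero, and its coefficients alternate in sign.
The values of $\pi$ at every other point, starting with the first, are zero, and the remaining values are nonnegative.
So all $2e+2$ values are zero, whence $\pi=0$ and $f=0$.

It follows that the functions in $L_{\leq e}(X)$ vanishing on $S'$ form a space of dimension at most one.
This space contains the function with value $\prod_{i=1}^e(\theta_r^*-\theta_{r_i}^*)$ on $X_r$, which vanishes on no other shell.
Therefore the kernel of the restriction $L_{\leq e}(X)\to L_{\leq e}(S)$ has dimension one if $p=e$, and is zero if $p>e$.
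This is \eqref{Q}.
\end{proof}

\begin{ex}
The hypothesis $p\geq e$ in Theorem \ref{thmGen} cannot be weakened.
Consider the Hermitian dual polar graph ${}^2\!A_{2d-1}(q)$, with its shells numbered by distance.
If $E_0,\dots,E_d$ is the usual ordering, then $E_0,E_d,E_1,E_{d-1},\dots$ is a second $Q$-polynomial ordering, for which $\theta_i^*$ is proportional to $(-q)^{-i}$; see \cite{BCN,DKT}.
The local graph is a disjoint union of cliques, so it has $a_1$ as a multiple eigenvalue.
Hence there is an irreducible module $W$ with $\rho=1$ and $\delta=d-2$ on which exactly $E_1,\dots,E_{d-1}$ are nonzero; see \cite[proof of Proposition 2.12]{BBST}.
In the second ordering, $W$ yields the type $(2,1,d-1)$.
By \eqref{crit}, formula \eqref{Q} fails whenever $p<e\leq d/2$ and $S\supseteq X_d$.
But $X_d$ has number $\lceil d/2\rceil$ in the numbering of Theorem \ref{thmGen}, so for large $d$ the other hypotheses of that theorem can be met.
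Thus \eqref{Q} can fail on the shell in the middle of that numbering.
\end{ex}

\section{Hamming schemes among the $P$-polynomial schemes}\label{sec:Hamming}

In this section, $\mathfrak{X}$ is any $P$-polynomial scheme, and $1\leq t\leq d-1$.
We put $n=t+1$ and study the following condition:
\begin{equation}\label{hyp}
	\Hom_{\leq t}(X)\text{ contains }t+1\text{ of the eigenspaces }L_0(X),\dots,L_d(X).
\end{equation}

Write $\cb{i}{j}=\gamma_j\gamma_{i-j}/\gamma_i$ and $\varphi_j(i)=\cb{i}{j}$ for $i,j\in[0,d]$.
If $\partial(x,y)=i$, then exactly $\cb{i}{j}$ vertices on the geodesics from $x$ to $y$ are at distance $j$ from $x$.
In particular, $\sum_{z\in X_j}f_z=\varphi_j(\partial(u_0,\cdot))$.
Define integers $\mu_0,\dots,\mu_d$ by
\[
	\mu_0=1,\qquad\sum_{l=0}^i\cb{i}{l}\mu_l=0\quad(1\leq i\leq d).
\]
Thus $\mu_1=-1$ and $\mu_2=c_2-1$.
For $x\in X$, let $g_x(y)=\mu_{\partial(y,x)}$ if $y\preceq x$, and $g_x(y)=0$ otherwise.
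Then $\langle g_x,f_z\rangle=\delta_{x,z}$.
Summing over $z\in X_j$, with $x\in X_i$, gives
\begin{equation}\label{inv}
	\sum_{l=0}^i\cb{i}{l}\mu_{i-l}\,\varphi_j(l)=\delta_{i,j}.
\end{equation}
Let $\Phi=\operatorname{span}\{\varphi_0,\dots,\varphi_t\}$, and let $\omega_\lambda(i)$ be the entry of $E_\lambda$ at a pair of vertices at distance $i$.

\begin{prop}\label{moving}
Assume \eqref{hyp}.
Then $\Phi$ is spanned by the $\omega_\lambda$ belonging to the $t+1$ eigenspaces in \eqref{hyp}, and
\begin{gather}
	\sum_{l=0}^n\cb{n}{l}\mu_{n-l}\,\psi(l+s)=0\qquad(\psi\in\Phi,\ 0\leq s\leq d-n),\label{shift}\\
	\mu_{n-l}=\mu_n\mu_l\quad(0\leq l\leq n),\qquad\mu_n=\pm1.\label{sym}
\end{gather}
\end{prop}

\begin{proof}
The $\varphi_j$ form a basis of the functions on $[0,d]$, and the $f_z$ are linearly independent.
So $\psi(\partial(u_0,\cdot))$ lies in $\Hom_{\leq t}(X)$ if and only if $\psi\in\Phi$.
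Hence the $t+1$ independent functions $\omega_\lambda$ lie in $\Phi$, and they span it.

It follows that, for \emph{every} vertex $v$ and every $\psi\in\Phi$, the function $\psi(\partial(v,\cdot))$ lies in the sum of our $t+1$ eigenspaces.
It therefore lies in $\Hom_{\leq t}(X)$, and is orthogonal to $g_x$ for $x\in X_n$.
Choose $v$ with $\partial(v,u_0)=s$ and $\partial(v,x)=n+s$.
Then $\partial(v,y)=l+s$ for all $y\in X_l$ with $y\preceq x$, and we get \eqref{shift}.
The choice $v=x$ gives $\sum_l\cb{n}{l}\mu_l\psi(l)=0$.
The restrictions of $\Phi$ to $[0,n]$ form a hyperplane, so this linear relation is proportional to \eqref{shift} with $s=0$.
Comparing the terms with $l=0$ and $l=n$ yields \eqref{sym}.
\end{proof}

\begin{prop}\label{Euler}
Assume \eqref{hyp}, and let $N=\min\{n+1,d\}$.
Then
\[
	\mu_l=(-1)^l\quad(0\leq l\leq n),\qquad c_l+c_{N-l}=c_N\quad(0\leq l\leq N).
\]
\end{prop}

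\begin{proof}
First, suppose that $n<d$.
We have $c_{j+1}\varphi_{j+1}(l+1)=c_{l+1}\varphi_j(l)$.
So the cases $s=0$ and $s=1$ of \eqref{shift} give
\[
	\sum_{l=0}^{n-1}\cb{n}{l}\mu_{n-l}(c_{n+1}-c_{l+1})\,\varphi_j(l)=0\qquad(0\leq j\leq n-2).
\]
On $[0,n-1]$, the functions $\varphi_0,\dots,\varphi_{n-2}$ span a hyperplane.
By \eqref{inv}, the coefficients above are thus proportional to $\cb{n-1}{l}\mu_{n-1-l}$.
Putting $m=n-l$, we obtain
\begin{equation}\label{ratio}
	\mu_m(c_{n+1}-c_{n+1-m})=-\kappa\,c_m\mu_{m-1}\qquad(1\leq m\leq n)
\end{equation}
for a constant $\kappa$.
The case $m=1$ shows that $\kappa=c_{n+1}-c_n$.
Since $\mu_{n-1}=-\mu_n\neq0$ by \eqref{sym}, the case $m=n$ reads $c_{n+1}-1=\kappa c_n$, that is, $(c_n-1)(\kappa-1)=0$.
If $c_n=1$, then $c_1=\dots=c_n=1$ and $\mu_2=\dots=\mu_n=0$, contrary to \eqref{sym}.
Hence $\kappa=1$, and \eqref{ratio} shows that $\mu_0,\dots,\mu_n$ are nonzero.

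By \eqref{sym}, the ratios $\mu_m/\mu_{m-1}$ and $\mu_{n+1-m}/\mu_{n-m}$ are reciprocal.
So \eqref{ratio} implies
\[
	c_mc_{n+1-m}=(c_{n+1}-c_m)(c_{n+1}-c_{n+1-m}),
\]
which is equivalent to $c_m+c_{n+1-m}=c_{n+1}$.
Now \eqref{ratio} becomes $\mu_m=-\mu_{m-1}$.

Next, suppose that $n=d$.
For $x\in X_d$, the vector $g_x$ is orthogonal to all eigenspaces but one, so it is an eigenvector of $A$.
Evaluating at $x$, we find
\begin{equation}\label{eigen}
	Ag_x=-c_dg_x.
\end{equation}
Evaluating \eqref{eigen} at a neighbor $x'\in X_d$ of $x$, we see that $x$ and $x'$ have a common neighbor in $X_{d-1}$.

We claim that $c_{d-1}<c_d$.
Write $C(z)=\{y\in X_1\,|\,y\preceq z\}$, a set of size $c_i$ for $z\in X_i$.
If $c_{d-1}=c_d$, then $C(z)=C(x)$ for adjacent $z\in X_{d-1}$ and $x\in X_d$.
By the previous paragraph, $C(x)=C(x')$ for adjacent $x,x'\in X_d$ as well.
Take adjacent $z\in X_{d-1}$ and $x\in X_d$, and take $y\in X_1$ with $\partial(y,z)=d$.
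Then $y\notin C(z)=C(x)$, so $\partial(y,x)=d$.
Now $x$ has $c_d$ neighbors at distance $d-1$ from $y$, and $z$ is not among them.
As $z$ is one of the $c_d$ neighbors of $x$ in $X_{d-1}$, some neighbor $x'\in X_d$ of $x$ has $\partial(y,x')=d-1$.
But then $y\in C(x')=C(x)$, a contradiction.

The claim implies
\begin{equation}\label{Koolen}
	c_l+c_{d-l}\leq c_d\qquad(0\leq l\leq d).
\end{equation}
This inequality is due to Koolen \cite{Koo}; here is the argument for $0<l<d$.
Fix $z\in X_l$ and $x\in X_d$ with $z\preceq x$.
Count the pairs $(y,y')\in C(x)\times X_{d-1}$ with $z\preceq y'\preceq x$ and $y\not\preceq y'$.
Counting by $y'$, there are $c_{d-l}(c_d-c_{d-1})$ of them.
In each pair $y\notin C(z)$, and each $y$ occurs at most $c_d-c_{d-1}$ times.
So $c_{d-l}\leq c_d-c_l$.

Finally, evaluate \eqref{eigen} at a vertex $y\preceq x$ with $\partial(y,x)=l$.
If $y$ has $\alpha$ neighbors $y'\preceq x$ in its own shell, then
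\[
	c_l\mu_{l-1}+c_{d-l}\mu_{l+1}=-(c_d+\alpha)\mu_l,
\]
where terms with the coefficient $c_0=0$ are omitted.
Suppose that $|\mu_l|$ is maximal.
Then \eqref{Koolen} forces $c_l+c_{d-l}=c_d$ and $\mu_{l'}=-\mu_l$ for all $l'\in[0,d]$ with $|l'-l|=1$.
So these $|\mu_{l'}|$ are maximal too, and the conclusion spreads to every $l$.
\end{proof}

We can now prove the characterization.

\begin{thm}\label{thmH}
Let $\mathfrak{X}$ be a $P$-polynomial scheme with $d$ classes and base vertex $u_0$, and let $1\leq t\leq d-1$.
Then $\Hom_{\leq t}(X)$ contains $t+1$ eigenspaces of $\mathfrak{X}$ if and only if $(X,R_1)$ is a Hamming graph $H(d,q)$.
In particular, a $P$- and $Q$-polynomial scheme with $L_{\leq t}(X)\subseteq\Hom_{\leq t}(X)$ for one such $t$ is a Hamming scheme.
\end{thm}

\begin{proof}
The Hamming schemes satisfy \eqref{hyp} by \cite[Proposition 1.5]{BBST}.
Conversely, assume \eqref{hyp}.

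We first show that $c_l=l$ for $l\leq n$.
The computation is the one used for Eulerian binomial posets by Ehrenborg and Readdy \cite{ER}.
By Proposition \ref{Euler}, $c_2=\mu_2+1=2$.
Let $4\leq2m\leq n$, and suppose that $c_l=l$ for $l\leq2m-2$.
We have $\sum_l(-1)^l\gamma_l\gamma_{2m-l}=0$, and the same identity holds with $1/l!$ in place of $\gamma_l$.
Subtracting, we get $\gamma_{2m}-\gamma_{2m-1}=1/(2m)!-1/(2m-1)!$, which simplifies to
\[
	c_{2m-1}=2m\,(1-1/c_{2m}).
\]
Since $2m-2\leq c_{2m-1}\leq c_{2m}$, either $(c_{2m-1},c_{2m})=(2m-1,2m)$, or $m=2$ and $c_3=c_4=2$.
The latter is impossible, because $c_3\geq3c_2/2$ whenever $d\geq4$ and $c_2\geq2$ \cite[Theorem 5.4.1]{BCN}.
This settles all $l\leq n$, except for $l=n$ when $n$ is odd.
In that case, Proposition \ref{Euler} gives $c_n=c_1+c_{n-1}=n$ if $N=n$, and $c_1+c_n=c_2+c_{n-1}=n+1$ if $N=n+1$.

Next, take $\psi(l)=\varphi_1(l)=c_l$ in \eqref{shift}.
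It says that the $n$-th differences of $c_0,\dots,c_d$ vanish.
Hence $c_l=l$ for all $l\in[0,d]$, and $\Phi$ is the space of polynomial functions of degree at most $t$ on $[0,d]$.

The $\omega_\lambda$ are eigenfunctions of the operator that sends $\psi$ to
\[
	i\longmapsto c_i\big(\psi(i-1)-\psi(i)\big)+b_i\big(\psi(i+1)-\psi(i)\big).
\]
By Proposition \ref{moving}, this operator preserves $\Phi$.
As $c_i=i$, the function $b_i\pi(i)$ belongs to $\Phi$ for every polynomial $\pi$ of degree at most $t-1$.
So $b_i$ is a polynomial in $i$ of some degree $m\leq t$.
If $m\geq2$, then $b_i\,i^{t+1-m}$ has degree $t+1\leq d$, and cannot agree on $[0,d]$ with a member of $\Phi$.
Thus $m\leq1$, and $b_i=(d-i)(q-1)$ with $q=b_{d-1}+1$.
So $\mathfrak{X}$ has the intersection numbers of $H(d,q)$.
By Egawa's theorem \cite{Ega}, it is a Hamming scheme or a Doob scheme.

It remains to exclude the Doob schemes.
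Order the eigenspaces by decreasing eigenvalue.
Then $\omega_j$ is a Krawtchouk polynomial of degree $j$, so the eigenspaces in \eqref{hyp} are $L_0(X),\dots,L_t(X)$.
Since $k_j=m_j$, we have $\Hom_{\leq t}(X)=L_{\leq t}(X)$.
Write the graph as the Cartesian product of the Shrikhande graph and a graph $\Gamma'$ with the intersection numbers of $H(d-2,4)$ (a single vertex if $d=2$).

In the Shrikhande graph, let $z$ and $y$ be adjacent neighbors of the base vertex.
Their second common neighbor is at distance two from the base vertex, since the local graph is a hexagon.
Hence $(A-2)f_z$ is $1$ at the base vertex and at least $2$ at $y$.
It is not constant, so $f_z$ has a nonzero component in $L_2$.
In $\Gamma'$, the sum of the $f_{z'}$ over the shell of radius $t-1\leq d-2$ is a polynomial of degree exactly $t-1$ in the distance.
So one of these $f_{z'}$ has a nonzero component in $L_{t-1}$.
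Then $f_{(z,z')}=f_z\otimes f_{z'}$ lies in $\Hom_{\leq t}(X)$ and has a nonzero component in $L_{t+1}(X)$, a contradiction.
\end{proof}

\begin{rem}
The range of $t$ is the largest possible, since \eqref{hyp} holds in every $P$-polynomial scheme for $t=0$ and $t=d$.
Like Theorem \ref{old}, Theorem \ref{thmH} concerns the spaces of test functions themselves.
We have not classified the schemes in which these spaces agree only modulo the functions that are constant on the shells.
\end{rem}

\appendix

\section{Comments on Theorem \ref{thmP}}\label{sec:det}

Here we check the rank condition of Theorem \ref{thmP}\,(i) for the classical families.
Write $[n]_q=1+q+\dots+q^{n-1}$.
The intersection numbers $c_n$ are as follows; see \cite{BCN,DKT}.
\begin{center}
\begin{tabular}{lll}
(a)&$[n]_q$&Hamming, Doob, dual polar, Hemmeter\\
(b)&$[n]_q^2$&Johnson, Grassmann, twisted Grassmann\\
(c)&$[2n]_q[2n-1]_q/[2]_q$&halved cube, half dual polar, Ustimenko\\
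(d)&$q^{n-1}[n]_q$&bilinear, alternating, Hermitian, quadratic forms
\end{tabular}
\end{center}
The base $q$ is an integer, with $q\geq1$ in (a)--(c) and $|q|\geq2$ in (d).
It is negative for the Hermitian forms.

\begin{prop}
In these schemes, \eqref{P} holds whenever $2e\leq d$ and
\[
	|I\cap[a,d-a]|\geq\min\{p,e-a+1\}\qquad(0\leq a\leq e).
\]
In particular, it holds for all $I\subseteq[e,d-e]$.
\end{prop}

\begin{proof}
We show that
\[
	\Delta=\det(\gamma_{n_i-j})_{0\leq i,j<l}\neq0\qquad(0\leq n_0<\dots<n_{l-1}\leq d).
\]
This suffices.
Indeed, it gives $\rank H_{a,d-a}=\min\{|I\cap[a,d-a]|,\,e-a+1\}$, so Theorem \ref{thmP}\,(i) applies.
We use the formulas in the table to define $\gamma_n$ for all $n\geq0$.

Let $\mathcal{L}$ be the class of functions $\exp(\beta x)\prod_i(1+\beta_ix)$, with $\beta,\beta_i\geq0$ and $\sum_i\beta_i<\infty$, that are not polynomials.
Suppose that $\sum_ng_nx^n\in\mathcal{L}$, and put $g_n=0$ for $n<0$.
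Then $\det(g_{n_i-n_j'})>0$ for strictly increasing sequences with $n_i\geq n_i'$ for all $i$.
This is because, by the Jacobi--Trudi identity, the determinant is a skew Schur function under the specialization given by $\beta$ and the $\beta_i$ \cite[Chapter I]{Mac}.
Its tableau expansion has nonnegative terms, and at least one is positive since $\beta>0$ or infinitely many $\beta_i$ are positive.

Take $g_n=1/([1]_q\cdots[n]_q)$.
The generating function is $\exp(x)$ if $q=1$, and $\prod_{i\geq1}(1+(q-1)q^{-i}x)$ if $q>1$, so it belongs to $\mathcal{L}$.
In case (a) we have $\gamma_n=g_n$, and in case (c) we have $\gamma_n=[2]_q^ng_{2n}$.
So $\Delta>0$ in both cases.
In case (b) we have $\gamma_n=g_n^2$.
The class $\mathcal{L}$ is closed under coefficientwise products by the composition theorem of Mal\'o and Schur (see \cite{PS}), so again $\Delta>0$.

In case (d), let $\mathrm{v}$ be the valuation at a prime dividing $q$.
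Then $\mathrm{v}(\gamma_n)=-\binom n2\mathrm{v}(q)$.
The nonzero terms of $\Delta$ correspond to the permutations $\sigma$ with $\sigma(i)\leq n_i$ for all $i$, which include the identity.
The valuation of such a term is a constant plus $\mathrm{v}(q)\sum_in_i\sigma(i)$.
A permutation minimizing this sum must assign the largest column $j$ to the first row $i$ with $n_i\geq j$, since otherwise an exchange would decrease the sum.
Deleting this row and column and repeating the argument, we see that the minimizer is unique.
Hence $\Delta\neq0$.
\end{proof}

\end{document}
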